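# An interior point criterion for favourable modules, and PBW degenerations of orthogonal flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Fourier and Littelmann obtain polytopal PBW bases and flat degenerations from the hypothesis that a module is favourable. We show that for flag varieties one convexity condition suffices, for all highest weights at once: the point (1,…,1) must be interior to the anticanonical Newton–Okounkov body. This condition is equivalent to finite generation and saturation of the essential semigroup. We verify it for a homogeneous order in types $B_n$ and $D_n$, for all $n$. We also prove the basis conjecture of Backhaus and Kus.

## 1. Introduction

Let $G$ be a simply connected simple complex group, with weight lattice $\Lambda$ and half-sum of positive roots $\rho$. Fix a basis $f_1,\dots,f_N$ of $\mathfrak n^-$ and a monomial order on $\mathbb N^N$. We always assume that the order is *homogeneous*, meaning that it refines the total degree $|p|$.

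Following Vinberg, $p$ is *essential* for a dominant weight $\lambda$ if $f^pv_\lambda\in V(\lambda)$ is not in the span of the $f^qv_\lambda$ with $q<p$. Let $\mathrm{es}(\lambda)$ be the set of essential exponents, and put
$$\Gamma=\{(\lambda,p):p\in \mathrm{es}(\lambda)\},\qquad \Gamma_\lambda=\{(r,p):p\in \mathrm{es}(r\lambda)\},\qquad P(\lambda)=\overline{\bigcup_{r\ge1}\tfrac1r\,\mathrm{es}(r\lambda)}.$$
We call a semigroup *polyhedral* if it is the set of all lattice points of a rational polyhedral cone. Equivalently, it is finitely generated and saturated in the ambient lattice.

Let $V(\lambda)^a$ and $V(\lambda)^t$ be the graded modules for the PBW filtration and the monomial filtration. As in [FFL], consider the rings
$$R(\lambda)=\bigoplus_{r\ge0}V(r\lambda)^*,\qquad R^a(\lambda)=\bigoplus_{r\ge0}(V(r\lambda)^a)^*,\qquad R^t(\lambda)=\mathbb C[\Gamma_\lambda].$$
Then $\operatorname{Proj}R(\lambda)=G/P_\lambda$. The subring of $R^a(\lambda)$ generated in degree one is the coordinate ring of the abelianized orbit closure $\mathcal F^a(\lambda)\subset\mathbb P(V(\lambda)^a)$.

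### Previous results

The module $V(\lambda)$ is *favourable* if $P(\lambda)$ is a normal lattice polytope and $\mathrm{es}(r\lambda)=rP(\lambda)\cap\mathbb Z^N$ for all $r$. Under this hypothesis, the Main Theorem of [FFL] gives monomial bases and flat degenerations of $G/P_\lambda$ to $\mathcal F^a(\lambda)$ and to a toric variety. It also gives projective normality and the Cohen–Macaulay property, and identifies the Newton–Okounkov bodies.

Favourability is known in the following cases:

- all weights in types $A_n$, $C_n$, $G_2$ [FFL], $D_4$ [G1] and $B_3$ [BK];
- multiples of fundamental weights $\omega$ with $\langle\omega,\theta^\vee\rangle=1$, where $\theta$ is the highest root [BD];
- $r\omega_k$ in type $B_n$ when $k\le3$ or $n\le4$, after doubling the weight if $k\ge3$ [BK].

Backhaus and Kus also conjectured an explicit basis of $V(r\omega_k)^a$ in type $B_n$ for all $k$ and $n$.

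For general weights in types $B$ and $D$, the known constructions use other filtrations. Gornitskii [G2] and Makhlin [M] obtain polytopal bases from non-homogeneous orders or weighted filtrations, and [EFFS] treats partial abelianizations. As noted recently in [Fo], an ordinary abelian model has not been available in type $B$.

### New results

Write $\mathbf 1=(1,\dots,1)$.

**Theorem A.** *For any $G$, any basis of $\mathfrak n^-$ and any homogeneous order, the following are equivalent:*

- (a) *$\mathbf 1$ lies in the interior of $P(2\rho)$;*
- (b) *$\Gamma_{2\rho}$ is polyhedral;*
- (c) *$\Gamma$ is polyhedral.*

*If they hold, then the following statements hold for every dominant $\lambda$.*

1. *There is a finite set $\mathcal I\subset\mathbb N^N\times\operatorname{Hom}(\Lambda,\mathbb Z)$, independent of $\lambda$, such that*
$$P(\lambda)=\{p\in\mathbb R_{\ge0}^N:\ u\cdot p\le\delta(\lambda)\text{ for all }(u,\delta)\in\mathcal I\}.$$
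*Each $(u,\delta)\in\mathcal I$ satisfies $|u|=\delta(2\rho)-1$. The vectors $f^pv_\lambda$ with $p\in P(\lambda)\cap\mathbb Z^N$ form a basis of $V(\lambda)$, of $V(\lambda)^a$ and of $V(\lambda)^t$.*
2. *The rings $R^a(\lambda)$ and $R^t(\lambda)$ are finitely generated, and $\operatorname{Proj}R^t(\lambda)$ is the toric variety of $P(\lambda)$.*
3. *There are flat graded degenerations of $R(\lambda)$ to $R^a(\lambda)$, and of both to $R^t(\lambda)$.*
4. *All three rings have rational singularities. In particular they are normal and Cohen–Macaulay.*
5. *$P(\lambda)$ is the Newton–Okounkov body of all three rings.*
6. *For some $d\ge1$ independent of $\lambda$, the module $V(d\lambda)$ is favourable and $\operatorname{Proj}R^a(\lambda)=\mathcal F^a(d\lambda)$.*

Condition (b) holds if the single module $V(2\rho)$ is favourable. Condition (a) can be certified by finitely many essential monomials, without knowing a polytope or counting its lattice points. This is how we prove the next theorem.

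**Theorem B.** *In types $B_n$ and $D_n$, for all $n$, condition (a) holds for the basis and the homogeneous reverse lexicographic order of Section 4. Hence conclusions 1–6 hold for all dominant weights, including the spinorial ones.*

For orthogonal Grassmannians we obtain more. Let $G=\mathrm{Spin}_m$ and $\varpi_k=\varepsilon_1+\dots+\varepsilon_k$.

**Theorem C.**

1. *Let $2k\le m-2$ and $\lambda=r\varpi_k$. Then $R^a(\lambda)$ is generated in degree one. Hence $\mathcal F^a(\lambda)$ itself is a flat degeneration of $G/P_\lambda$, and it is projectively normal and arithmetically Cohen–Macaulay.*
2. *In type $B_n$, the lattice points of the Backhaus–Kus polytope index a basis of $V(r\omega_k)^a$ for all $r,k,n$.*

Part 1 covers all multiples of non-spin fundamental weights. The spin weights are covered by [BD].

**Scope.** For general $\lambda$ we do not prove that $d=1$, so the flat PBW degeneration is $\mathcal F^a(d\lambda)$. We bound the inequalities in $\mathcal I$ but do not list them. In type $B$ our basis consists of root vectors. In type $D$ some basis vectors are combinations of two root vectors, as the definition in [FFL] allows. We do not verify (a) in types $E$ and $F$.

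## 2. The lowest term valuation

Let $X$ be a smooth projective complex variety of dimension $N$, with local parameters $x_1,\dots,x_N$ at a point $o$. For a nonzero section $s$ of a line bundle $M$, let $\nu(s)$ be the least exponent in its Taylor series at $o$. This does not depend on the local frame of $M$. The Newton–Okounkov body $\Delta(M)$ is the closure of
$$\{\nu(s)/r:\ r\ge1,\ 0\ne s\in H^0(X,rM)\}.$$

For $w\in\mathbb Z_{>0}^N$, let $\mathrm{in}_w$ denote the part of a power series of least $w$-weight.

**Lemma 2.1.** *For every $D$ there is a primitive $w\in\mathbb Z_{>0}^N$ such that $w\cdot p<w\cdot q$ whenever $p<q$ and $|p|\le D$.*

*Proof.* Consider the finitely many differences $q-p$ with $p<q$ and $|q|\le D$. Their convex hull does not contain $0$, because the order is additive. So some integral $w^0$ is positive on all of them. By homogeneity, $w^0+c\mathbf 1$ has the required property for large $c$. Divide it by the greatest common divisor of its entries. ∎

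For $X=G/B$ we take $o=eB$ and the coordinates $\exp(\sum x_if_i)\,o$. Let $L_\lambda$ be the line bundle with $H^0(L_\lambda)=V(\lambda)^*$ for dominant $\lambda$. It has no nonzero sections for other $\lambda$, and $L_{2\rho}=-K_X$. A section $\varphi\in V(\lambda)^*$ is represented by the polynomial $\varphi(\exp(\sum x_if_i)v_\lambda)$.

The coefficient of $x^p$ in the exponential is $f^p/p!$ plus terms of lower PBW degree. Thus $\nu(\varphi)=p$ exactly when $\varphi$ kills every $f^qv_\lambda$ with $q<p$ but does not kill $f^pv_\lambda$. As in [FFL, §9], this gives
$$\mathrm{es}(\lambda)=\nu\big(H^0(L_\lambda)\setminus0\big),\qquad P(\lambda)=\Delta(L_\lambda).$$

Likewise, the order of vanishing at $o$ is dual to the PBW filtration. So $R^a(\lambda)$ is spanned by the lowest homogeneous forms of elements of $R(\lambda)$. Since the order is homogeneous, both rings have value semigroup $\Gamma_\lambda$.

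Finally, the non-essential monomials span an ideal [FFL, §2]. Hence $\mathrm{es}(\lambda)$ and $P(\lambda)$ are *down-closed*: they are stable under decreasing coordinates within the nonnegative orthant.

## 3. The criterion

The first lemma uses the standard method of lifting sections from a divisor by vanishing. For related uses of vanishing theorems with Newton–Okounkov bodies, see [KL].

**Lemma 3.1.** *Let $X$ be as in Section 2, let $M$ be a line bundle, and let $a\in\mathbb N^N$. If $a+\mathbf 1\in\operatorname{int}\Delta(M)$, then some $s\in H^0(X,K_X+M)$ has $\nu(s)=a$.*

*Proof.* Put $b=a+\mathbf 1$, and fix a frame $\sigma$ of $M$ near $o$.

*Step 1: a linear system.* Choose $r$ and finitely many $s_i\in H^0(rM)$ such that $b$ is interior to $Q=\operatorname{conv}\{\nu(s_i)/r\}$. Take $w$ from Lemma 2.1, with $D$ at least $|a|$ and all $|\nu(s_i)|$. After scaling, $\mathrm{in}_w(s_i)=x^{\nu(s_i)}$. Put $c=w\cdot b$, a positive integer.

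Choose rational points $b_0,\dots,b_N\in Q$ such that:

- $b_1,\dots,b_N$ are the vertices of an $(N-1)$-simplex in the hyperplane $\{y:w\cdot y=c\}$, with $b$ in its relative interior;
- $w\cdot b_0>c$.

Each $b_j$ is a rational convex combination of the $\nu(s_i)/r$. So for a suitable integer $R$ there are products $t_j\in H^0(RM)$ of the $s_i$ with $\nu(t_j)=Rb_j$ and $\mathrm{in}_w(t_j)=x^{Rb_j}$. The $b_j$ are affinely independent, so $t_1/t_0,\dots,t_N/t_0$ are algebraically independent.

*Step 2: vanishing.* Let $E$ be the prime divisor over $X$ given by the monomial valuation with weights $w$. Its function field is generated by the monomials $x^e$ with $e\in\mathbb Z^N$ and $w\cdot e=0$.

Take a log resolution $\pi:Y\to X$ of the linear system $\langle t_0,\dots,t_N\rangle$ on which $E$ is a smooth divisor. Write $R\pi^*M\sim H+F$, where $H$ is free and the fixed part $F$ has simple normal crossing support. By Step 1, $H$ is big, and $E$ has coefficient $Rc$ in $F$. Put
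$$A=\pi^*M-\lfloor F/R\rfloor\equiv H/R+\{F/R\}.$$
This is the sum of a nef and big $\mathbb Q$-divisor and a simple normal crossing divisor with coefficients in $[0,1)$. The Kawamata–Viehweg theorem [L, Theorem 9.1.18] gives $H^1(Y,K_Y+A)=0$. Hence the residue map
$$H^0(Y,K_Y+E+A)\longrightarrow H^0(E,K_E+A|_E)\tag{3.1}$$
is surjective.

*Step 3: a section on $E$.* Put
$$\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_N}{x_N},\qquad \tau=x^b\sigma .$$
The form $\Omega$ has a simple pole along $E$. Its residue is $\pm\bigwedge_i d\log x^{e_i}$, where the $e_i$ form a basis of $w^\perp\cap\mathbb Z^N$. As a rational section of $A$, $\tau$ has order $c-c=0$ along $E$. We claim that $\eta=\operatorname{Res}_E\Omega\otimes\tau|_E$ is regular on $E$.

Let $Z\subset E$ be a prime divisor. Define a linear form $u$ on $w^\perp$ by $u(e)=\operatorname{ord}_Z(x^e)$ for integral $e$. The $t_j$ are regular sections of $RA$, and for $j\ge1$ they do not vanish identically on $E$. Moreover $(\tau^R/t_j)|_E=x^{R(b-b_j)}$ for $j\ge1$. Therefore
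$$\operatorname{ord}_Z(\tau|_E)\ \ge\ \max_{1\le j\le N}u(b-b_j).$$

If $u\neq0$, the maximum is positive, because $b$ is interior to the simplex. So $\tau|_E$ vanishes along $Z$, while the logarithmic form $\operatorname{Res}_E\Omega$ has at most a simple pole there.

If $u=0$, then $\tau|_E$ is regular along $Z$. So is $\operatorname{Res}_E\Omega$, because the $x^{e_i}$ are units at the generic point of $Z$. This proves the claim.

*Step 4: lifting.* Lift $\eta$ to a section $s$ by (3.1). Since $\lfloor F/R\rfloor\ge E$, we have
$$s\in H^0(Y,K_Y+\pi^*M)=H^0(X,K_X+M).$$
Write $s=g\,dx_1\wedge\dots\wedge dx_N\otimes\sigma$ near $o$. The quotient $s/(\Omega\otimes\tau)=g/x^a$ restricts to $1$ on $E$, so $\mathrm{in}_w(g)=x^a$. Every exponent less than $a$ has smaller $w$-weight than $a$, so it does not occur in $g$. Hence $\nu(s)=a$. ∎

**Lemma 3.2.** *Let $C\subsetneq\mathbb R^n$ be a closed convex cone and let $\gamma\in\mathbb Z^n\cap\operatorname{int}C$. Suppose that $z-\gamma\in C$ for every $z\in\mathbb Z^n\cap\operatorname{int}C$. Then $C$ is defined by finitely many inequalities $\ell\ge0$ with $\ell$ integral and $\ell(\gamma)=1$.*

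*Proof.* The set $D=\{\ell\in C^\vee:\ell(\gamma)=1\}$ is compact and convex, and it generates the dual cone $C^\vee$. By Straszewicz's theorem, $D$ is the closed convex hull of its exposed points. It suffices to show that these are integral, since there are then only finitely many.

Let $\ell$ be an exposed point. Choose $y\in\mathbb R^n$ with $\ell(y)=0$ and $\ell'(y)>0$ for all other $\ell'\in D$. Then $y\in C$.

Suppose that $\ell$ is not integral. Since $\ell(\gamma)=1$, there is $z\in\mathbb Z^n$ with $0<\ell(z)<1$. We have $\ell'(z)>0$ for $\ell'$ in a neighbourhood of $\ell$. On the rest of $D$, the values $\ell'(y)$ have a positive lower bound. Thus $z+T_0y\in\operatorname{int}C$ for some $T_0$. As $y\in C$, there is $\epsilon>0$ such that the $\epsilon$-ball about $z+Ty$ lies in $\operatorname{int}C$ for all $T\ge T_0$.

By Dirichlet approximation, there are integers $T\ge T_0$ for which $Ty$ is arbitrarily close to a lattice point $z'$. Then $z+z'\in\operatorname{int}C$ and $\ell(z+z')<1$. So $z+z'-\gamma\notin C$, a contradiction. ∎

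The two lemmas give a criterion on any smooth projective variety.

**Theorem 3.3.** *Let $X$ be as in Section 2. Let $\Lambda$ be a lattice with a homomorphism $\lambda\mapsto L_\lambda$ to $\operatorname{Pic}X$, and let $\kappa\in\Lambda$ satisfy $L_\kappa=-K_X$. Put*
$$\Gamma=\{(\lambda,\nu(s)):0\ne s\in H^0(L_\lambda)\},\qquad\gamma=(\kappa,\mathbf 1),$$
*and let $C$ be the closed convex cone generated by $\Gamma$. Then $\mathbf 1\in\operatorname{int}\Delta(-K_X)$ if and only if $\gamma\in\operatorname{int}C$. In that case $\Gamma$ is polyhedral, and the facets of $C$ are given by integral forms $\ell$ with $\ell(\gamma)=1$.*

*Proof.* A rational interior point of $C$ is a nonnegative rational combination of elements of $\Gamma$, so it has a positive multiple in $\Gamma$. Hence, for $\mu\in\Lambda$,
$$(\mu,b)\in\operatorname{int}C\ \Longrightarrow\ b\in\operatorname{int}\Delta(L_\mu).\tag{3.2}$$
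This gives one implication.

Conversely, suppose $\mathbf 1\in\operatorname{int}\Delta(-K_X)$, and let $\ell\in C^\vee$ vanish at $\gamma$. Then $\ell$ vanishes on $\{\kappa\}\times\mathbb R^N$. So $\ell(\lambda,p)=\delta(\lambda)$ for a linear form $\delta$ with $\delta(\kappa)=0$. The bundle $-K_X$ is big, because its body has nonempty interior. Hence for each $\lambda$ the classes $r\kappa\pm\lambda$ are effective for suitable $r$, which forces $\delta(\lambda)=0$. Thus $\ell=0$, and $\gamma\in\operatorname{int}C$.

Now let $z=(\mu,b)$ be a lattice point of $\operatorname{int}C$. All coordinates of $b$ are positive. By (3.2) and Lemma 3.1, $z-\gamma\in\Gamma$. So Lemma 3.2 applies to $C$. Finally, if $z$ is any lattice point of $C$, then $z+\gamma\in\operatorname{int}C$, and therefore $z\in\Gamma$. ∎

### Proof of Theorem A

Theorem 3.3 gives (a)⇒(c), and (c)⇒(b) is clear.

For (b)⇒(a) we use Ehrhart reciprocity, following Steinert [S]. The rational polytope $P(2\rho)$ has Ehrhart function $\dim V(2r\rho)=(2r+1)^N$. Hence it has dimension $N$ and exactly one interior lattice point. All coordinates of this point are at least $1$. Since $P(2\rho)$ is down-closed, $\mathbf 1$ is interior.

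Now assume (a)–(c). Then $P(\lambda)$ is the slice of $C$ over $\lambda$, and $\mathrm{es}(\lambda)$ is its set of lattice points. Write a facet inequality as $\delta(\lambda)-u\cdot p\ge0$. If some $u_i<0$, down-closedness shows that the facet lies in $\{p_i=0\}$. All other facets therefore have $u\ge0$. The essential vectors form bases of the three modules [FFL, §2]. This proves 1, and 5 follows from Section 2.

Let $A$ be $R(\lambda)$ or $R^a(\lambda)$. Choose finitely many homogeneous $s_j\in A$ whose values generate $\Gamma_\lambda$. They generate $A$, by successive cancellation of lowest terms in each finite-dimensional graded piece. This proves 2.

By Lemma 2.1, choose $w$ so that each $\mathrm{in}_w(s_j)$ is a multiple of $x^{\nu(s_j)}$. The algebra $\mathrm{gr}_wA$ of $w$-initial forms contains $R^t(\lambda)$ and has the same Hilbert function, so the two are equal. Also $\mathrm{gr}_{\mathbf 1}R(\lambda)=R^a(\lambda)$. For each of these filtrations, the Rees algebra $\bigoplus_{i\in\mathbb Z}A^{\ge i}t^{-i}$ is finitely generated and flat over $\mathbb C[t]$. Its special fibre is $\mathrm{gr}\,A$, and it is the trivial family with fibre $A$ over $t\neq0$. This proves 3.

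Normal toric varieties have rational singularities [CLS, Theorem 11.4.2], and rational singularities are stable under flat deformation [E]. So $\operatorname{Spec}A$ has rational singularities near its vertex, and hence everywhere by the grading. This proves 4.

Let $d_0$ be the least common multiple of the nonzero $N\times N$ minors of the matrix whose rows are the unit vectors and the vectors $u$ from $\mathcal I$. By Cramer's rule, every $P(d_0\lambda)$ is a lattice polytope. The $N$-fold dilate of a lattice polytope in $\mathbb R^N$ is normal [CLS, Theorem 2.2.12]. So $V(d\lambda)$ is favourable for $d=Nd_0$. Then $\Gamma_{d\lambda}$, and hence $R^a(d\lambda)$, is generated in degree one. This proves 6. ∎

## 4. Orthogonal groups: proof of Theorem B

Let $G=\mathrm{Spin}_m$ with $m\ge5$, and put $h=\lfloor(m-1)/2\rfloor$. Give $\mathbb C^m$ a basis $e_0,\dots,e_{m-1}$ with
$$(e_a,e_b)=\begin{cases}1&\text{if }a+b\equiv0\pmod m,\\0&\text{otherwise.}\end{cases}$$
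In particular $(e_0,e_0)=1$. Let $\mathfrak n^-$ be the nilradical of the Borel subalgebra stabilizing the flag
$$\langle e_{m-1}\rangle\subset\dots\subset\langle e_{m-1},\dots,e_{m-h}\rangle.$$
For $k\le h$ we have $V(\varpi_k)=\bigwedge^k\mathbb C^m$, with highest weight vector $e_1\wedge\dots\wedge e_k$.

**The basis.** Let $v\wedge v'$ act on $\mathbb C^m$ by $y\mapsto(v',y)v-(v,y)v'$. For $1\le a\le b$ with $a+b<m$, put
$$f_{aa}=e_0\wedge e_{m-a},\qquad f_{ab}=e_b\wedge e_{m-a}\quad(a<b).$$
These elements form a basis of $\mathfrak n^-$. They are root vectors, except that for $m=2n$ the elements $f_{aa}$ and $f_{an}$ are combinations of the root vectors for $-\varepsilon_a\pm\varepsilon_n$.

**The order.** List the dual coordinates as
$$x_{hh},\dots,x_{11};\quad x_{1,m-2},\dots,x_{12};\quad x_{2,m-3},\dots,x_{23};\quad\dots$$
Of two monomials of equal degree, the smaller is the one with the *larger* exponent at the first place in this list where they differ. This is a homogeneous reverse lexicographic order.

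**Lemma 4.1.** *The following monomials are essential:*

1. *$x_{ab}$, for $\varpi_a$;*
2. *$x_{kk}^2$, for $\varpi_k$;*
3. *$y_s=\prod_{1\le a\le s/2}x_{a,s-a}$, for $\varpi_{\lfloor s/2\rfloor}$, where $2\le s<m$.*

*Proof.* Put $\xi=\sum x_{ab}f_{ab}$. For $1\le a\le h$,
$$\xi e_a=x_{aa}e_0+\sum_{a<b<m-a}x_{ab}e_b-\sum_{m-a<b<m}x_{m-b,m-a}e_b.\tag{4.1}$$
The space $V(\varpi_k)^*$ is spanned by the maximal minors of the matrix with rows $\exp(\xi)e_1,\dots,\exp(\xi)e_k$. We exhibit each monomial as the least term of such a minor.

(1) Take $k=a$ and the columns $1,\dots,a-1,b$, using column $0$ in place of $b$ if $b=a$. The lowest form of this minor is $\pm x_{ab}$.

(2) Take the columns $1,\dots,k-1,m-k$. Consider the rank $h$ torus that scales $e_a$ and $e_{m-a}$ inversely for $1\le a\le h$. For the resulting grading, this minor has weight $2\varepsilon_k$. Each $x_{ab}$ has weight $\varepsilon_a$, or $\varepsilon_a\pm\varepsilon_c$ with $c>a$. So the minor involves no $x_{ab}$ with $a<k$, and we may set those variables to zero. The minor then equals $(e_k,\exp(\xi)e_k)$, whose lowest form is
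$$-\tfrac12(\xi e_k,\xi e_k)=-\tfrac12\Big(x_{kk}^2+\sum_{k<b<m-k}x_{kb}x_{k,m-b}\Big).$$
Its least monomial is $x_{kk}^2$.

(3) Let $\Xi$ be the matrix with rows (4.1). Suppose $2j<s<m$. For $1\le i\le j$, let $D_i$ be the minor of $\Xi$ with rows $i,\dots,j$ and columns $s-j,\dots,s-i$. Put $D_{j+1}=1$. We claim that the least monomial of $D_i$ is $\prod_{a=i}^jx_{a,s-a}$.

Row $i$ of this submatrix consists of the variables $x_{ib}$. Every variable in its other rows has first index greater than $i$, since $m-b\ge m-s+i>i$. No variable $x_{aa}$ occurs. So the first variable of our list that occurs is $x_{i,s-i}$. It occurs once, with cofactor $\pm D_{i+1}$. The claim follows by descending induction on $i$.

If a set of $k$ columns avoids $1,\dots,k$, then the corresponding element of $V(\varpi_k)^*$ is the same minor of $\Xi$ plus terms of higher degree. For $s=2k+1$, take the columns $k+1,\dots,2k$ and apply the claim with $j=k$. For $s=2k$, take the columns $0,k+1,\dots,2k-1$. The first listed variable that occurs is now $x_{kk}$. It occurs once, and the claim with $j=k-1$ applies to its cofactor. In both cases the least monomial is $y_s$. ∎

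*Proof of Theorem B.* The product of the $y_s$ is the product of all the variables. Moreover,
$$\sum_{s=2}^{m-1}\varpi_{\lfloor s/2\rfloor}=\sum_{a=1}^h(m-2a)\varepsilon_a=2\rho.$$
So $\gamma=(2\rho,\mathbf 1)$ is the sum of the elements $\gamma_s\in\Gamma$ given by Lemma 4.1(3).

Let $\ell(\lambda,p)=\delta(\lambda)-\sum u_{ab}p_{ab}$ be a real linear form that is nonnegative on $\Gamma$. Since $0\in\mathrm{es}(\lambda)$, the form $\delta$ is nonnegative on dominant weights. Put $\delta_k=\delta(\varpi_k)$. Parts (1) and (2) of the lemma give
$$u_{ab}\le\delta_a,\qquad 2u_{kk}\le\delta_k.$$
Since $\ell(\gamma_{2k})\le\ell(\gamma)$, we obtain
$$\delta_k\le\ell(\gamma)+u_{kk}+\sum_{a<k}u_{a,2k-a}\le\ell(\gamma)+\frac{\delta_k}2+\sum_{a<k}\delta_a .$$
By induction on $k$,
$$u_{kb}\le\delta_k\le2\cdot3^{k-1}\,\ell(\gamma).\tag{4.2}$$

Suppose that $\ell(\gamma)=0$. Then all $u_{ab}\le0$ by (4.2). The equation $\delta(2\rho)-\sum u_{ab}=0$ now forces $u=0$ and $\delta(\rho)=0$. As $\delta$ is nonnegative on the fundamental weights, $\delta=0$.

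Thus no nonzero element of $C^\vee$ vanishes at $\gamma$. So $\gamma\in\operatorname{int}C$, and Theorem 3.3 gives (a). ∎

Applied to facets, (4.2) gives $0\le u_{ab}\le2\cdot3^{a-1}$ for every $(u,\delta)\in\mathcal I$. So a valid integer $d$ in Theorem A can be computed from $m$.

## 5. Orthogonal Grassmannians: proof of Theorem C

### 5.1. Generation in degree one

It suffices to treat $\lambda=\varpi_k$, since Veronese subrings inherit generation in degree one. Let
$$W=\langle e_0,e_{k+1},\dots,e_{m-k-1}\rangle,$$
which has dimension $m-2k\ge2$. The big cell of the isotropic Grassmannian consists of the spans of the vectors
$$v_a=e_a+\xi_a+\sum_{b=1}^k\big(y_{ab}-\tfrac12(\xi_a,\xi_b)\big)e_{m-b}\qquad(1\le a\le k),$$
where $\xi_a\in W$ and $y$ is skew-symmetric.

Thus $R_r=V(r\varpi_k)^*$ is a space of polynomials in $(\xi,y)$. A one-parameter subgroup grades it by $\deg\xi=1$ and $\deg y=2$. The closure $Z$ of $\{\xi=0\}$ is an orbit of $H=SO(W^\perp)$. If $F$ is homogeneous of degree $g$ for this grading, then
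$$2\operatorname{ord}_oF=g+\operatorname{ord}_ZF.$$
It therefore suffices to prove the following.

**Claim.** *Every $F\in R_r$ with $\operatorname{ord}_ZF\ge j$ is a sum of products $F_1\cdots F_r$ with $F_i\in R_1$ and $\sum_i\operatorname{ord}_ZF_i\ge j$.*

Both spaces being compared are $H$-modules. So we may assume that $F$ is a weight vector for $H$ fixed by its maximal unipotent subgroup $H\cap\exp\mathfrak n^-$. This subgroup contains all translations of $y$. It acts on $\xi$ through the operations $\xi_a\mapsto\xi_a+t\xi_b$ with $a<b$.

Hence $F$ is independent of $y$ and homogeneous in each $\xi_a$. By the classical description of highest weight vectors in a polynomial ring of matrices [GW], $F$ is a polynomial in the coordinates of the vectors $\xi_a\wedge\xi_{a+1}\wedge\dots\wedge\xi_k$. Call these coordinates *flag minors*. They are Plücker coordinates, and each is linear in $\xi_k$. The polynomials $1$ and $q=(\xi_k,\xi_k)$ also lie in $R_1$.

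Let $r+e$ be the degree of $F$ in $\xi_k$. If $e\le0$, then $F$ is a sum of products of at most $r$ flag minors.

Suppose $e>0$, and let $\eta\in W$ be isotropic. The vector $\eta'=\eta-\sum_b(\eta,\xi_b)e_{m-b}$ is isotropic and orthogonal to every $v_a$. Replacing $v_k$ by $v_k+t\eta'$ replaces $\xi_k$ by $\xi_k+t\eta$, and makes all Plücker coordinates affine functions of $t$. So $F(\xi_1,\dots,\xi_k+t\eta)$ has degree at most $r$ in $t$.

By homogeneity in $\xi_k$, $F$ then vanishes to order at least $e$ along $\{q=0\}$. The polynomial $q$ is squarefree because $\dim W\ge2$. So $F=q^eF'$, where $F'$ is invariant and has degree $r-e$ in $\xi_k$. Thus $F'$ is a sum of products of $r-e$ flag minors.

In both cases the factors are homogeneous in $\xi$, and their degrees add up to $\operatorname{ord}_ZF$. This proves the claim. The rest of Theorem C(1) follows from Theorems A and B. ∎

### 5.2. The Backhaus–Kus basis

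Let $m=2n+1$, $1\le k\le n$ and $\lambda=r\varpi_k$. For $k=n$ we allow $r\in\frac12\mathbb N$, since $\varpi_n=2\omega_n$. Put $c=m-2k$.

Consider the Young diagram with cells $(a,b)$, where $1\le a\le k$ and $1\le b\le c+k-a$. The cell $(a,b)$ stands for the root denoted $\alpha_{a,k+b-1}$ in [BK]. A *path* moves by the steps $(1,0)$ and $(0,1)$. The lattice points of the Backhaus–Kus polytope form the set $S$ of fillings of the diagram by nonnegative integers such that:

- **(I)** if $k<n$, the sum along every path from $(1,1)$ to $(k,c-1)$, or from $(1,2)$ to $(k,c)$, is at most $r$;
- **(II)** for $1\le a<k$, the sum along every pair of disjoint paths from $(1,1)$ and $(2,1)$ to the last cells of rows $a$ and $a+1$ is at most $2r$.

Backhaus and Kus prove that the root monomials indexed by $S$ span $V(\lambda)^a$, for all $k$ and $n$ [BK, §4]. It remains to show that $\#S=\dim V(\lambda)$.

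**RSK shapes.** Write $\alpha\prec\beta$ if $\beta/\alpha$ is a horizontal strip. Extend a filling by zeros, and let $\sigma(a,b)$ be the RSK shape of its restriction to $[1,a]\times[1,b]$. Put
$$\tau^b=\sigma(k,b),\qquad\mu^a=\sigma(a,c+k-a),\qquad\kappa^a=\sigma(a,c+k-a-1).$$
We use three standard facts about RSK [K, NY].

- The fillings of the diagram correspond bijectively to the sequences
$$\emptyset=\tau^0\prec\dots\prec\tau^c=\mu^k\succ\kappa^{k-1}\prec\mu^{k-1}\succ\dots\succ\kappa^1\prec\mu^1\succ\emptyset.\tag{5.1}$$
- By Greene's theorem, $\sigma_1(a,b)$ is the largest sum along a path from $(1,1)$ to $(a,b)$. Likewise $\sigma_1(a,b)+\sigma_2(a,b)$ is the largest sum along disjoint paths from $(1,1),(2,1)$ to $(a-1,b),(a,b)$.
- Suppose the entry at $(a,b)$ is zero, and let $\mu=\sigma(a-1,b)$, $\mu'=\sigma(a,b-1)$ and $\kappa=\sigma(a-1,b-1)$. The local growth rule gives
$$\sigma_1(a,b)+\sigma_2(a,b)=\mu_1+\mu'_1+\max(\mu_2,\mu_2')-\kappa_1.$$

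Apply the last two facts at the cell $(a+1,c+k-a)$, which lies just outside the diagram. Condition (II) becomes
$$\mu^a_1+\mu^{a+1}_1+\max(\mu_2^a,\mu_2^{a+1})-\kappa_1^a\le2r.$$
When the other entries of (5.1) are fixed, $\kappa_1^a$ ranges over the interval from $\max(\mu^a_2,\mu^{a+1}_2)$ to $\min(\mu^a_1,\mu^{a+1}_1)$. Reflect each $\kappa_1^a$ in its interval. This is a bijection on the sequences (5.1). It fixes the $\tau^b$ and turns (II) into
$$\kappa_1^a+\max(\mu_1^a,\mu_1^{a+1})\le2r\qquad(1\le a<k).\tag{5.2}$$

**Gelfand–Tsetlin patterns.** The branching rules are multiplicity free [GW]. For $\mathfrak{so}_{2a+1}\supset\mathfrak{so}_{2a}$ and $\mathfrak{so}_{2a+2}\supset\mathfrak{so}_{2a+1}$ they are, respectively,
$$\alpha_1\ge\beta_1\ge\dots\ge\alpha_a\ge|\beta_a|,\qquad\alpha_1\ge\beta_1\ge\dots\ge\beta_a\ge|\alpha_{a+1}|.$$

For a partition $\pi$ with at most $a$ parts, put $[\pi]_a=(r-\pi_a,\dots,r-\pi_1)$. Assign the weight $([\tau^b]_k,0,\dots,0)$ to $\mathfrak{so}_{m-b}$, the weight $[\kappa^a]_a$ to $\mathfrak{so}_{2a+1}$, and the weight $[\mu^a]_a$ to $\mathfrak{so}_{2a}$. The branching rules then show that $\dim V(\lambda)$ is the number of sequences (5.1) satisfying (5.2) and
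$$\tau_1^{c-1}+\tau_1^c\le2r.\tag{5.3}$$

If $k=n$, then $c=1$ and (5.3) follows from (5.2). This settles the case $k=n$.

**Comparing (I) with (5.3).** Let $k<n$, so $c\ge3$, and fix $\mu=\tau^c$. We may assume $\mu_2\le r$, since this follows from (5.2) if $k\ge2$ and is trivial if $k=1$.

The chain $(\tau^b)$ is a semistandard tableau $T$ of shape $\mu$ in the letters $1,\dots,c$. Let $L_j(T)$ be the length of the longest weakly increasing subword of its row word that avoids the letter $j$. Knuth equivalence is preserved by restriction to an interval of letters [Fu]. Hence (I) says that
$$L_c(T)\le r\quad\text{and}\quad L_1(T)\le r,$$
while (5.3) says that $L_c(T)\le2r-\mu_1$. If $\mu_1\le r$, both conditions hold for every $T$.

Let $\mu_1=r+e$ with $e>0$. Either condition forces the last $e$ entries of the first row to equal $c$. Deleting them gives a bijection from the tableaux with this property to all tableaux $T'$ of shape $(r,\mu_2,\mu_3,\dots)$. The row word of $T$ is that of $T'$ followed by $e$ copies of $c$. So
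$$L_1(T)=L_1(T')+e,\qquad L_c(T)=L_c(T')\le r.$$
Thus (I) becomes $L_1(T')\le r-e$, and (5.3) becomes $L_c(T')\le r-e$.

The Schützenberger involution preserves shapes and exchanges $L_1$ with $L_c$ [Fu]. So the two conditions select equally many tableaux. Therefore $\#S=\dim V(\lambda)$, which proves Theorem C(2). ∎
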